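\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}

\begin{document}

\title[A maximal subfactor of $LF_2$]{A maximal subfactor of $LF_2$ arising from a shift and a transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Answering a question of Ge, Jiang proved that $LF_2$ contains a copy of $LF_{\infty}$ as a maximal subfactor of infinite index. We give a short elementary proof. The subfactor comes from a point stabilizer for the action of $F_2$ by a shift and a transposition, and its maximality follows from a single explicit weak limit. The same limit also shortens the proof of Jiang's theorem on faithful, 4-transitive actions.
\end{abstract}

\section{Introduction}
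Write $LG$ for the von Neumann algebra of a countable discrete group $G$. A proper von Neumann subalgebra $N$ of $M$ is \textbf{maximal} if no von Neumann algebra lies strictly between $N$ and $M$. This note concerns the last of the three parts of Question 2 in \cite{ge}.

\begin{question}[Ge]\label{question: ge}
Does $LF_2$ have a maximal subfactor isomorphic to $LF_{\infty}$?
\end{question}

For the other two parts, see the work of Jiang and Skalski \cite{js}, which also discusses an earlier example of Suzuki. Further maximal subalgebras were constructed by Chifan, Das and Khan \cite{cdk} using Choda's Galois correspondence \cite{choda}. Question \ref{question: ge} was settled by Jiang in the following strong form \cite[Theorem 1.2]{jiang}.

\begin{thm}[Jiang]\label{thm: main}
There is a maximal subfactor $N<LF_2$ of infinite Jones index with $N\cong LF_{\infty}$.
\end{thm}

Three proofs are given in \cite{jiang}. The first two lift a maximal subgroup of infinite index from a quotient of a free group, and determine the rank of the lift by M.~Hall's theorem. They then establish a Galois correspondence between intermediate algebras and intermediate groups, by showing that $u_g^*E_P(u_g)$ lies in a trivial relative commutant, where $E_P$ is the conditional expectation onto an intermediate algebra $P$. Rank two is reached through Tarski monsters or through Voiculescu's amplification formula. The third proof combines Choda's theorem with Dykema's isomorphisms for free products of amenable group algebras \cite{dykema}.

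Our proof uses none of these tools. It needs only Fourier coefficients in $LG$ and the description of a subgroup of a free group by its Schreier graph. The argument also applies to a second result of Jiang \cite[Theorem 1.4]{jiang}, where it replaces most of the original case analysis.

\begin{thm}[Jiang]\label{thm: 4-transitive}
If a countable group $G$ acts faithfully and 4-transitively on an infinite set $X$, then $LH$ is maximal in $LG$ for each point stabilizer $H$.
\end{thm}

\paragraph{\textbf{On the method}} We work with one element $x$ of an intermediate algebra. Multiplying $x$ on both sides by suitable unitaries of $LH$ keeps a chosen Fourier coefficient in place and sends all the others to infinity. The weak limit is therefore a multiple of a group element.

Isolating a Fourier coefficient inside a bimodule is a known idea. It is related to Powers' averaging \cite{powers}, and was used for crossed products by Cameron and Smith \cite{cs} and by Kennedy and Ursu \cite{ku}. Amrutam \cite{amrutam} studied intermediate algebras by averaging over the kernel of an action. Our subgroup is also an instance of Jiang's lifting construction: the permutation group used below is the Houghton group $H_2$, one of the quotients suggested in \cite[Subsection 3.1]{jiang}. What we contribute is the direct verification. With suitable generators, the double cosets and the rank can be read off at once, and one sequence of words does the rest, without any averaging.

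Section \ref{section: preliminaries} recalls the textbook facts we use. Theorems \ref{thm: main} and \ref{thm: 4-transitive} are proved in Sections \ref{section: proof} and \ref{section: transitive} respectively, and Section \ref{section: remarks} contains some remarks.

\paragraph{\textbf{Notations}}
\begin{itemize}
\item $(\delta_g)_{g\in G}$ is the standard basis of $\ell^2(G)$, and $u_g\delta_s=\delta_{gs}$.
\item For $x\in LG$, the Fourier coefficients are $\hat{x}(g)=\langle x\delta_e,\delta_g\rangle$. Thus $\hat{x}\in\ell^2(G)$.
\item $|t|$ is the length of the reduced word $t$ in a free group.
\item ``Weakly'' refers to the weak operator topology.
\end{itemize}

\section{Preliminaries}\label{section: preliminaries}

\subsection{Group von Neumann algebras}\label{subsection: LG}
Let $H<G$ be countable groups. We use three standard facts, for which see \cite[Section 6.7]{kr} and \cite[Section 2]{jones}.
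\begin{itemize}
\item[(a)] The matrix entries of $x\in LG$ are $\langle x\delta_s,\delta_r\rangle=\hat{x}(rs^{-1})$. Hence a norm bounded sequence $x_k\in LG$ converges weakly to $y\in LG$ as soon as $\hat{x}_k\to\hat{y}$ pointwise.
\item[(b)] An element $x\in LG$ belongs to $LH$ if and only if $\hat{x}$ vanishes outside $H$.
\item[(c)] If $G$ and $H$ are non-abelian free groups, then $LG$ and $LH$ are II$_1$ factors. The Jones index $[LG:LH]$ equals $[G:H]$, since $\ell^2(G)$ is the direct sum of the copies $\ell^2(Hg)$ of the standard $LH$-module.
\end{itemize}

\subsection{Schreier graphs}\label{subsection: schreier}
Let the free group on a set $S$ act transitively on $X$. The \textbf{Schreier graph} has vertex set $X$ and one edge from $v$ to $sv$ for each $(s,v)\in S\times X$. A point stabilizer is isomorphic to the fundamental group of this graph. It is therefore free, of rank equal to the number of edges outside a spanning tree \cite[Sections 1.3 and 1.A]{hatcher}.

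\section{Proof of Theorem \ref{thm: main}}\label{section: proof}

Let $F_2=\langle a,b\rangle$ act on $X=\mathbb{Z}\sqcup\{\omega\}$ as follows:
\begin{itemize}
\item $a$ exchanges $0$ and $\omega$, and fixes all other points;
\item $b$ sends each integer $n$ to $n+1$, and fixes $\omega$.
\end{itemize}
Let $H$ be the stabilizer of $\omega$. We show that $N=LH$ has the required properties.

\medskip
\textbf{Step 1}. \textit{The subgroup.} Since $b^na\omega=n$, the action is transitive, so $[F_2:H]=\infty$. For the same reason every $g\notin H$ lies in some coset $b^naH$. As $b\in H$, this gives
\begin{equation}\label{eq: double cosets}
F_2=H\sqcup HaH.
\end{equation}
The Schreier graph is countable and has a loop at every integer $n\neq0$. No loop lies in a spanning tree, so $H\cong F_{\infty}$. By (c), $LH\cong LF_{\infty}$ is a subfactor of infinite index.

\medskip
\textbf{Step 2}. \textit{The sequence.} Put $h_k=b^ka^2b^{-k}$. Since $a^2$ acts trivially on $X$, every conjugate of $h_k$ lies in $H$. Moreover,
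\begin{equation}\label{eq: escape}
|h_kth_k^{-1}|>2k\qquad\text{whenever $t\neq e$ and $k>|t|$.}
\end{equation}
Indeed, the reduced form of $b^{-k}tb^k$ is nonempty, and it begins and ends with $b^{\pm1}$. (It is $t$ if $t$ is a power of $b$. Otherwise $t$ is too short to cancel all of $b^{-k}$ or all of $b^k$.) So no further cancellation occurs in $h_kth_k^{-1}=b^ka^2(b^{-k}tb^k)a^{-2}b^{-k}$.

\medskip
\textbf{Step 3}. \textit{The limit.} Let $P$ be a von Neumann algebra with $LH\subsetneq P\subseteq LF_2$. By (b), there are $x\in P$ and $g\notin H$ with $\hat{x}(g)\neq0$. The elements
\[
x_k=u_{h_k}^*\,x\,u_{g^{-1}h_kg}
\]
belong to $P$ by Step 2, have norm $\|x\|$, and satisfy
\begin{equation}\label{eq: coefficients}
\hat{x}_k(tg)=\hat{x}(h_kth_k^{-1}g)\qquad\text{for all $t$.}
\end{equation}
For $t=e$ the right-hand side equals $\hat{x}(g)$. For $t\neq e$ it tends to $0$, by \eqref{eq: escape} and because $\hat{x}$ is square summable. By (a), $x_k\to\hat{x}(g)u_g$ weakly, so $u_g\in P$. Now \eqref{eq: double cosets} shows that $P$ contains $u_s$ for every $s\in F_2$. Hence $P=LF_2$. \qed

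\section{Maximality for faithful, 4-transitive actions}\label{section: transitive}

An action is \textbf{$n$-transitive} if it is transitive on ordered $n$-tuples of distinct points. In this setting, the explicit sequence of Step 2 is replaced by one obtained from B.~H.~Neumann's lemma \cite{neumann}: no group is a union of finitely many cosets of subgroups of infinite index.

\begin{proof}[Proof of Theorem \ref{thm: 4-transitive}]
Let $H$ be the stabilizer of $p\in X$, and let $P$ be a von Neumann algebra with $LH\subsetneq P\subseteq LG$. Choose $x\in P$ and $g\notin H$ with $\hat{x}(g)\neq0$, and put $q=gp$. The group $K=H\cap gHg^{-1}$ is the pointwise stabilizer of $\{p,q\}$, so it acts 2-transitively on the infinite set $Y=X\setminus\{p,q\}$.

Let $T$ be the set of elements of $G$ that move some point of $Y$. By faithfulness, $G\setminus T$ is either $\{e\}$ or $\{e,\sigma\}$, where $\sigma$ is the transposition of $p$ and $q$. These elements commute with $K$, and $T$ is invariant under conjugation by $K$.

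Each $t\in T$ has infinitely many $K$-conjugates. To see this, pick $y\in Y$ with $ty\neq y$. If $ty\in Y$, then the conjugates $hth^{-1}$ with $h\in K$ and $hy=y$ send $y$ to $h(ty)$, which can be any point of $Y\setminus\{y\}$. If $ty\notin Y$, then for $h\in K$ the preimage of $ty$ under $hth^{-1}$ is $hy$, which can be any point of $Y$.

Write $T$ as an increasing union of finite sets $T_k$. For $t,t'\in T_k$, the set $\{h\in K: hth^{-1}=t'\}$ is empty or is a coset of the centralizer of $t$ in $K$, which has infinite index. Neumann's lemma gives $h_k\in K$ with $h_kT_kh_k^{-1}\cap T_k=\emptyset$. Thus, for each $t\in T$, the sequence $h_kth_k^{-1}$ eventually leaves every finite set.

Define $x_k$ as in Step 3. It belongs to $P$, because $h_k$ and $g^{-1}h_kg$ lie in $H$. By \eqref{eq: coefficients} and (a), $x_k$ converges weakly to $\hat{x}(g)u_g$ if $\sigma\notin G$, and to $\hat{x}(g)u_g+\hat{x}(\sigma g)u_{\sigma g}$ if $\sigma\in G$. In the second case $\sigma gp=p$, so $u_{\sigma g}\in LH$. In both cases we obtain $u_g\in P$. Finally, $G=H\sqcup HgH$ by 2-transitivity, so $P=LG$.
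\end{proof}

Hull and Osin \cite[Theorem 1.2]{ho} showed that a countable acylindrically hyperbolic group with no nontrivial finite normal subgroup has a faithful action on an infinite set that is $n$-transitive for all $n$. As Jiang observes \cite[Corollary 1.5]{jiang}, Theorem \ref{thm: 4-transitive} therefore applies to all such groups. This includes the torsion free, non-elementary hyperbolic groups of \cite[Theorem 1.3]{jiang}.

\section{Concluding remarks}\label{section: remarks}

\subsection{Bimodules}
Neither proof uses adjoints in $P$ or products of two general elements of $P$. So, in both theorems, $LH$ and the ambient algebra are the only weakly closed $LH$-bimodules lying between them. In particular, $LH$ is also maximal among weakly closed subalgebras that need not be self-adjoint. For related results on crossed products, see \cite{cs}.

\subsection{Generators and other ranks}
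In Section \ref{section: proof}, take the spanning tree formed by the $b$-edges between integers and the $a$-edge from $\omega$ to $0$. It shows that $H$ is freely generated by
\[
b,\qquad a^2,\qquad (b^na)^{-1}a\,(b^na)\quad(n\in\mathbb{Z}\setminus\{0\}).
\]
The proof works unchanged for $F_m$ with $3\leq m\leq\infty$, if the additional generators act trivially on $X$.

\subsection{The isomorphism problem}
The recent preprint \cite{openai} announces that all the factors $LF_m$, $2\leq m\leq\infty$, are isomorphic. Given that result, a subgroup of index two in $F_2$ already answers Question \ref{question: ge} as literally stated. Such a subgroup does not give the infinite index required in Theorem \ref{thm: main}, and nothing above depends on \cite{openai}.

\end{document}
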